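\documentclass[reqno,11pt,a4paper]{amsart}
\allowdisplaybreaks
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\IND}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
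\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title[Large deviations for interacting BTM]{Large deviations from fractional kinetics for interacting Bouchaud trap models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quenched dynamical large deviation principle, with matching upper and lower bounds, for symmetric Bouchaud trap models with partial exclusion on the torus of side $n$ in dimension $d\ge2$. The hydrodynamic equation of this system is $\partial_t^\beta\rho=D_{\rm eff}\Delta\rho$, with a Caputo derivative of order $\beta\in(0,1)$. Deviations from it occur at speed $n^{d-2+2/\beta}$, with a logarithmic correction if $d=2$. The rate function is the sum of the quadratic action of macroscopic fluctuation theory and of a non-quadratic action for a continuum of deep traps. The second action is explicit for $d=2$, and is given by a microscopic cell problem for $d\ge3$. As a consequence, in a weak external field $E$ the hydrodynamic limit is the time-fractional viscous Burgers equation
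\[
\partial_t^\beta\rho=D_{\rm eff}\big(\Delta\rho-2\nabla\cdot(\rho(1-\rho)E)\big)\ .
\]
\end{abstract}
\maketitle

\section{Introduction}
A hydrodynamic limit identifies the typical macroscopic evolution of an interacting particle system (IPS). A dynamical large deviation principle (LDP) says how unlikely every other evolution is. For the simple symmetric exclusion process (SSEP) on a torus of side $n$, such a principle was proved by Kipnis, Olla and Varadhan \cite{KOV}, and the current was included in \cite{BDGJL07}. Apart from the cost of the initial profile, the probability that density and current follow a pair $(\rho,j)$ with $\partial_t\rho+\nabla\cdot j=0$ behaves as $\exp\{-n^dI_{\rm bulk}(\rho,j)\}$, where
\begin{equation}\label{eq:bulk}
I_{\rm bulk}(\rho,j):=\int_0^T\!\!\int\frac{|j+\nabla\rho|^2}{4\sigma(\rho)}\,\dd x\,\dd t\ ,\qquad\sigma(\rho):=\rho(1-\rho)\ .
\end{equation}
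This formula is the basis of macroscopic fluctuation theory (MFT) \cite{MFT}. It is also where the interaction becomes visible: SSEP and independent walks have the same hydrodynamic equation, but different mobilities $\sigma$. In this article we find the counterpart of \eqref{eq:bulk} for a system whose hydrodynamic equation is fractional in time.

\subsection{IPS and anomalous diffusion}
The Bouchaud trap model (BTM) \cite{Bou} is a random walk whose mean holding times are i.i.d.\ with a heavy tail of index $\beta\in(0,1)$. In dimension $d\ge2$ it rescales to the fractional kinetics process, which is sub-diffusive and not Markovian \cite{BC,BaC}. Chiarini, Floreani and Sau \cite{CFS} introduced a system of BTM interacting by partial exclusion, and showed that its hydrodynamic limit is the fractional kinetics equation
\begin{equation}\label{eq:FKE}
\partial_t^\beta\rho=D_{\rm eff}\Delta\rho\ .
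\end{equation}
Their proof reduces the problem to one particle by duality, and \eqref{eq:FKE} is the one-particle equation. They also point out that the usual tools for nonlinear problems, namely martingales and block estimates, are hard to adapt to time-fractional limits. This leaves two questions. What is the fluctuation theory behind \eqref{eq:FKE}? Can the interaction produce a nonlinear time-fractional equation? We answer both.

\subsection{Model}
Let $d\ge2$, and let $\alpha=(\alpha_x)_{x\in\Z^d}$ be i.i.d.\ positive integers with law $\Q$ such that
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^\beta\,\Q(\alpha_0>t)=1\ ,\qquad\beta\in(0,1)\ .
\end{equation}
We call $\alpha_x$ the \emph{depth} of $x$. Identify the torus $\T_n:=(\Z/n\Z)^d$ with $\{0,\dots,n-1\}^d$. A configuration $\eta$ has $\eta_x\in\{0,\dots,\alpha_x\}$ particles at $x\in\T_n$, and $u_x:=\eta_x/\alpha_x$ is the \emph{frequency} at $x$. The generator is
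\begin{equation}\label{eq:generator}
\cL f(\eta):=\sum_{x}\sum_{y\sim x}c_{xy}(\eta)\big(f(\eta^{x,y})-f(\eta)\big)\ ,\qquad c_{xy}:=u_x(1-u_y)\ ,
\end{equation}
where $\eta^{x,y}:=\eta-\delta_x+\delta_y$. This is the symmetric case ($a=0$) of the model in \cite{CFS}. We fix a profile $\rho_0\in C^1(\T^d;(0,1))$ on the unit torus $\T^d$, and start from
\[
\mu_n:=\otimes_{x\in\T_n}{\rm Bin}(\alpha_x,\rho_0(x/n))\ .
\]

\subsection{Summary of main results}
Let $\chi_n:=1$ if $d\ge3$ and $\chi_n:=1/\log n$ if $d=2$, and set
\begin{equation}\label{eq:scales}
\ell_n:=(n^2\chi_n)^{1/\beta}\ ,\qquad\theta_n:=\ell_n/\chi_n\ ,\qquad N_n:=n^{d-2}/\chi_n\ ,\qquad a_n:=N_n\ell_n=n^{d-2}\theta_n\ .
\end{equation}
The time scale of \eqref{eq:FKE} is $\theta_n$. The sites which relax on this scale have depth of order $\ell_n$, and we call them \emph{traps}. There are about $N_n$ traps, and they hold about $a_n\gg n^d$ particles. The shallower sites fill almost all of space and carry the current, but they hold a negligible part of the mass.

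We describe the system by the frequency field $\rho$, the current $j$, and the empirical measure $\Pi$ of the traps. For each trap, $\Pi$ records the position $x$, the depth $s$ in units of $\ell_n$, and the trajectory $v$ of the frequency. Our main result, Theorem \ref{th:LDP}, is that for $\Q$-a.e.\ environment this triple satisfies the LDP with speed $a_n$ and rate function
\begin{equation}\label{eq:rate-intro}
I_{\rm bulk}(\rho,j)+\int\Big\{s\Ent(v_0\,|\,\rho_0(x))+\int_0^TL\big(\rho(t,x),v_t,s\dot v_t\big)\,\dd t\Big\}\,\dd\Pi\ ,
\end{equation}
under the constraint that $-\nabla\cdot j$ equals the total flux into the traps. Here $\Ent$ is the relative entropy of two Bernoulli laws, and $L(r,v,q)$ is the cost of a flux $q$ into a trap of frequency $v$ from surroundings of frequency $r$. In $d=2$,
\[
L(r,v,q)=\sup_{\lambda\in\R}\Big\{\lambda q-2\pi\operatorname{arsinh}^2\sqrt{r(1-v)(e^\lambda-1)+v(1-r)(e^{-\lambda}-1)}\Big\}\ .
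\]
For $d\ge3$ no multiple of $\operatorname{arsinh}^2$ gives the right answer, and $L$ is determined by a microscopic problem in the environment of the trap. Thus the fluctuation theory distinguishes $d=2$ from $d\ge3$, although equation \eqref{eq:FKE} has the same form in both cases.

Minimizing \eqref{eq:rate-intro} over $j$ and $\Pi$ gives the LDP for the frequency field. The result is \emph{not} what one obtains by replacing $\partial_t$ with $\partial_t^\beta$ in MFT (Remark \ref{rem:naive}). Finally, adding a weak external field leads to a nonlinear Caputo equation (Corollary \ref{cor:Burgers}).

\subsection{Comparison with the literature}
To our knowledge, this is the first dynamical LDP for an IPS with time-fractional hydrodynamics. The works \cite{CFS} and, for independent particles, \cite{JLT} prove laws of large numbers. The recent extensions of MFT in \cite{BGM,BH} concern super-diffusion, where the equation is fractional in space. Nonlinear sub-diffusive equations have been derived formally, from renewal models, in \cite{SF}. Writing a fractional derivative as exchange with a continuum of reservoirs is classical in hydrology \cite{HG,SBMB}. Compared with \cite{CFS}, we treat only the case $a=0$, we work on the torus, and our initial profiles are more regular.

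The scheme of \cite{KOV} meets three obstacles here. First, for $d\ge3$ there is no local equilibrium next to a trap, so product changes of measure do not give the right cost. We use instead the principal eigenfunction of an open system around each trap, in the spirit of the correctors of Cioranescu and Murat \cite{CM}. Second, these eigenfunctions must be controlled uniformly over unbounded depths. We do this with the strong Rayleigh property of Borcea, Br\"and\'en and Liggett \cite{BBL}. Third, the eigenfunctions depend on the surrounding frequency, which is a fast variable. We replace it by an average over nearby traps, which is slow.

Several ingredients have precedents. That current statistics of exclusion depend on a single parameter is due to \cite{DDR,DG}. The representation of currents as sums of independent Bernoulli variables was used in \cite{Lig,VR}. The function $\operatorname{arsinh}^2$ was found in one dimension in \cite{DDR}. Its validity for point contacts in $d=2$, and its failure in $d=3$, were observed in \cite{ABDS}; see also \cite{BD}. Related rigorous results for occupation times are in \cite{Lan,CLL}. Our lower bound uses an $L^1$-type stability estimate for rough controls, as Fehrman and Gess \cite{FG} do for the zero-range process.

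\subsection{Organization of the paper}
In \S\ref{sec:main} we define the rate function and state the results, and in \S\ref{sec:proof} we prove them. Appendix \ref{sec:env} contains the almost sure estimates on the environment.

\section{Main result}\label{sec:main}
Fix $T>0$. On lattices, $|\cdot|$ is the supremum norm. Let $\kappa:=2\pi$ if $d=2$. If $d\ge3$, let $\kappa$ be $2d$ times the escape probability of simple random walk.

\subsection{A single trap and its flux statistics}\label{sec:single}
For $r,v\in[0,1]$ and $\lambda\in\R$, set
\[
\phi_r(\lambda):=\log(1-r+re^\lambda)\ ,\qquad\zeta(r,v,\lambda):=\phi_r(\lambda)+\phi_v(-\lambda)\ ,
\]
so that $e^\zeta-1=r(1-v)(e^\lambda-1)+v(1-r)(e^{-\lambda}-1)$. For a finite measure $m$ on $[0,1]$, set
\begin{equation}\label{eq:G}
G_m(\zeta):=\int\frac{\log\big(1+\tau(e^\zeta-1)\big)}{\tau}\,m(\dd\tau)\ ,\qquad\Psi_m(r,v,\lambda):=G_m\big(\zeta(r,v,\lambda)\big)\ ,
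\end{equation}
with the integrand extended by continuity to $\tau=0$. The function $G_m$ is analytic, and its expansion in powers of $e^\zeta-1$ gives the moments of $m$. Hence the restriction of $G_m$ to any interval determines $m$.

Let $B_R:=\{x\in\Z^d:0<|x|\le R\}$, $R\ge2$. The \emph{open system} on $B_R$ has jump rates $c_{xy}$ on all bonds with an endpoint in $B_R$, where $u_0:=v$ and $u_y:=r$ for $|y|>R$ are frozen. Let $Q_t$ be the net number of jumps to the origin up to time $t$.

\begin{proposition}\label{pr:trap}
For all $\alpha\in\N^{\Z^d}$ and $R\ge2$, there is a finite measure $m_R^\alpha$ on $[0,1]$ such that
\begin{equation}\label{eq:scgf}
\lim_{t\to\infty}\frac1t\log\E\big[e^{\lambda Q_t}\big]=\Psi_{m^\alpha_R}(r,v,\lambda)\ ,\qquad r,v\in[0,1]\ ,\ \lambda\in\R\ .
\end{equation}
As $R\to\infty$, $m_R^\alpha/\chi_R$ converges weakly, uniformly in $\alpha$, to a measure $m^\alpha$ of mass $\kappa$. If $d=2$, then
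\begin{equation}\label{eq:planar}
m^\alpha(\dd\tau)=\frac{\kappa\,\dd\tau}{2\sqrt{1-\tau}}\ ,\qquad\text{that is,}\qquad G_{m^\alpha}(\zeta)=\kappa\operatorname{arsinh}^2\sqrt{e^\zeta-1}\ .
\end{equation}
If $d\ge3$, then \eqref{eq:planar} fails for every $\alpha$.
\end{proposition}

For $\zeta<0$, the last expression in \eqref{eq:planar} means $-\kappa\arcsin^2\sqrt{1-e^\zeta}$. The two forms of \eqref{eq:planar} are seen to be equivalent by differentiating in $\zeta$. Note that $m^\alpha$ does not depend on $\alpha_0$.

For $m$ of mass $\kappa$, define
\[
L_m(r,v,q):=\sup_{\lambda\in\R}\{\lambda q-\Psi_m(r,v,\lambda)\}\ ,\qquad\sfq_m:=\partial_\lambda\Psi_m\ .
\]
We often omit the index $m$. Directly from the definitions,
\begin{equation}\label{eq:Gprop}
G(0)=0\ ,\quad G'(0)=\kappa\ ,\quad0\le G''\le G'\ ,\quad|\zeta|\le|\lambda|\ ,\quad|\partial_\lambda\zeta|\le1\ ,\quad\sfq(r,v,0)=\kappa(r-v)\ .
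\end{equation}
Moreover, $\Psi$ is smooth, it is convex in $\lambda$, and its derivatives are locally bounded uniformly in $m$. Restricting the supremum to $|\lambda|\le1$ therefore gives
\begin{equation}\label{eq:Llower}
L(r,v,q)\ge c\,\Upsilon\big(q-\kappa(r-v)\big)\ ,\qquad\Upsilon(t):=\sqrt{1+t^2}-1\ .
\end{equation}

\subsection{Empirical fields and rate function}
Let $\eta^n(t)$, $t\in[0,T]$, be the process with generator $\theta_n\cL$ started from $\mu_n$. Let $\P$ and $\E$ denote its quenched law and expectation, and put $u^n_x(t):=\eta^n_x(t)/\alpha_x$. For an antisymmetric function $F_t(x,y)$ on oriented bonds, let $\Sigma(F)$ be the sum of $F_t(x,y)$ over all jumps of $\eta^n$, where $t$ is the time of the jump and the particle moves from $x$ to $y$. We consider three observables, each with values in a Polish space.

\begin{enumerate}
\item The \emph{frequency field} is $\rho^n(t,x):=u^n_{\lfloor nx\rfloor}(t)$. It belongs to the set of measurable functions $[0,T]\times\T^d\to[0,1]$, with the metric of $L^2([0,T];H^{-1}(\T^d))$.

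\item Let $\cE$ be a vector space of smooth vector fields on $[0,T]\times\T^d$, of countable dimension, which contains all fields that are polynomials in $t$ and trigonometric polynomials in $x$. The \emph{current} is
\[
\langle j^n|E\rangle:=\frac{\Sigma(E^n)}{a_n}\ ,\qquad E^n_t(x,y):=\frac1nE\Big(t,\frac{x+y}{2n}\Big)\cdot(y-x)\ ,\qquad E\in\cE\ .
\]
It belongs to the algebraic dual of $\cE$, with pointwise convergence.

\item Let $K$ be the set of \emph{types} $k=(x,s,m)$, where $x\in\T^d$, $s>0$, and $m$ is a measure on $[0,1]$ of mass $\kappa$. The type of $z\in\T_n$ is $k_z:=(z/n,\alpha_z/\ell_n,m^{\alpha_{z+\cdot}})$. Let $\V:=L^1([0,T],\dd t+\delta_0+\delta_T;[0,1])$. The \emph{trap field} is
\[
\Pi^n:=\frac1{N_n}\sum_{z\in\T_n}\delta_{(k_z,u^n_z)}\ .
\]
It belongs to the space of measures on $K\times\V$ which are finite when $s$ is restricted to a compact subset of $(0,\infty)$. Convergence is tested on bounded continuous functions which vanish for $s$ outside such a subset.
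\end{enumerate}

The limiting distribution of types is the infinite measure
\[
\sfn(\dd k):=\dd x\ \beta s^{-1-\beta}\dd s\ \Q(m^\alpha\in\dd m)\ .
\]
Let $\Ent(v|r):=\sup_\lambda\{\lambda v-\phi_r(\lambda)\}$. The action of a single trap is
\[
S(k,v;\rho):=s\Ent(v_0\,|\,\rho_0(x))+\int_0^TL_m\big(\rho(t,x),v_t,s\dot v_t\big)\,\dd t
\]
if $v$ is absolutely continuous on $[0,T]$, and $+\infty$ otherwise. We call $(\rho,j,\Pi)$ \emph{admissible} if $\nabla\rho$ and $j$ belong to $L^2([0,T]\times\T^d)$, the $K$-marginal of $\Pi$ is $\sfn$, $\int S\,\dd\Pi<\infty$, and
\begin{equation}\label{eq:cons}
\int s\,(v_t-v_0)f(x)\,\dd\Pi=\int_0^t\!\!\int j\cdot\nabla f\,\dd x\,\dd t'\ ,\qquad t\in[0,T]\ ,\ f\in C^1(\T^d)\ .
\end{equation}
The left-hand side converges absolutely, because $s|v_t-v_0|\le\min\{s,C(1+S)\}$ by \eqref{eq:Llower}. With the convention $0/0=0$ in \eqref{eq:bulk}, the rate function is
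\begin{equation}\label{eq:rate}
I(\rho,j,\Pi):=I_{\rm bulk}(\rho,j)+\int S(k,v;\rho)\,\Pi(\dd k,\dd v)
\end{equation}
on admissible triples, and $+\infty$ elsewhere.

\subsection{Large deviation principle}

\begin{theorem}[Quenched large deviations]\label{th:LDP}
Let $d\ge2$ and $\beta\in(0,1)$. The function $I$ has compact sublevel sets. For $\Q$-a.e.\ $\alpha$, the triple $\cY^n:=(\rho^n,j^n,\Pi^n)$ satisfies
\[
\limsup_{n\to\infty}\frac1{a_n}\log\P(\cY^n\in\cC)\le-\inf_\cC I\ ,\qquad\liminf_{n\to\infty}\frac1{a_n}\log\P(\cY^n\in\mathcal O)\ge-\inf_{\mathcal O}I
\]
for all closed sets $\cC$ and all open sets $\mathcal O$. In particular, $\rho^n$ satisfies the LDP with speed $a_n$ and good rate function $\inf_{j,\Pi}I(\rho,j,\Pi)$.
\end{theorem}

For a smooth vector field $E$, let $\P^E$ be the law of the process started from $\mu_n$ with jump rates $\theta_nc_{xy}e^{E^n_t(x,y)}$. Set
\[
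D_{\rm eff}:=\frac{\kappa^{\beta-1}}{\Gamma(1+\beta)\Gamma(1-\beta)}\ .
\]
We say that $\partial_t^\beta\rho=-D_{\rm eff}\nabla\cdot j$ holds weakly, with initial datum $\rho_0$, if, for all $t\in[0,T]$ and $f\in C^1(\T^d)$,
\begin{equation}\label{eq:weak}
\frac1{\Gamma(1-\beta)}\int_0^t\!\!\int\frac{\rho(t',x)-\rho_0(x)}{(t-t')^\beta}f(x)\,\dd x\,\dd t'=D_{\rm eff}\int_0^t\!\!\int j\cdot\nabla f\,\dd x\,\dd t'\ .
\end{equation}

\begin{corollary}[Time-fractional Burgers equation]\label{cor:Burgers}
The equation
\begin{equation}\label{eq:Burgers}
\partial_t^\beta\rho=D_{\rm eff}\big(\Delta\rho-2\nabla\cdot(\rho(1-\rho)E)\big)
\end{equation}
with initial datum $\rho_0$ has a unique $[0,1]$-valued weak solution $\rho\in L^2([0,T];H^1(\T^d))$. For $\Q$-a.e.\ $\alpha$ and all $\delta>0$,
\[
\limsup_{n\to\infty}\frac1{a_n}\log\P^E\big(\|\rho^n-\rho\|_{L^2([0,T];H^{-1})}\ge\delta\big)<0\ .
\]
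\end{corollary}

For $E=0$ this gives the hydrodynamic limit of \cite{CFS} in our setting, in time-integrated form and with an exponential bound. Such a bound cannot hold uniformly in time: under $\mu_n$, the frequency field deviates from $\rho_0$ with probability at least $e^{-Cn^d}$.

\begin{remark}[The naive time-fractional MFT]\label{rem:naive}
Suppose that all traps relax freely, that is, $v_0=\rho_0$ and $s\dot v=\kappa(\rho-v)$. Then $S=0$, and \eqref{eq:cons} becomes \eqref{eq:weak}; see \S\ref{sec:cor}. So the rate of $\rho$ is at most the infimum of $I_{\rm bulk}(\rho,j)$ over all $j$ with $\partial_t^\beta\rho=-D_{\rm eff}\nabla\cdot j$.

This inequality is strict whenever $\rho$ stays away from $0$ and $1$ and the infimum is positive and finite. Indeed, let $j$ be the minimizer, and take a smooth $j_1$ with $\iint j_1\cdot(j+\nabla\rho)/\sigma(\rho)<0$. Replace $j$ by $j+\eps j_1$. To restore \eqref{eq:cons}, subtract a suitable constant multiple of $\eps\int_0^t\nabla\cdot j_1$ from the trajectories with $s\in[1,2]$. The bulk cost decreases at order $\eps$, while the traps pay only $O(\eps^2)$.
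\end{remark}

\section{Proof of Theorem \ref{th:LDP}}\label{sec:proof}
Traps of the same type may follow different trajectories. To tell them apart, we attach i.i.d.\ uniform labels $\xi_z\in[0,1]$ to the sites, and regard these labels as part of the environment and of the type. Thus, until the end of \S\ref{sec:IIIb}, $K$ and $\sfn$ stand for $K\times[0,1]$ and $\sfn\otimes\dd\xi$, and $\Pi^n$ and $I$ are modified accordingly. We call $(\rho,j,\Pi)$ a \emph{graph}, and denote it by $(\rho,j,v)$, if $\Pi$ is the image of $\sfn$ under a measurable map $k\mapsto(k,v(k))$. The proof has three parts.

\smallskip\noindent
\textbf{Part I.} We prove Proposition \ref{pr:trap}, together with bounds on the eigenfunctions of the open system.

\smallskip\noindent
\textbf{Part II.} We prove (a) replacement estimates, (b) the existence of a large family of exponential martingales, and (c) exponential tightness. By (c), an LDP holds along subsequences, with some rate function $I^*$.

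\smallskip\noindent
\textbf{Part III.} We show that (a) $I^*\ge I$ everywhere, and (b) $I^*\le I$ on graphs.

\subsection{Two preliminary estimates}
Let $\nu$ be a probability measure on configurations, either on the torus or for the open system. For a bond $b=xy$, set
\[
\cD_b(\nu):=\sum_\eta(P-\tilde P)^2\ ,\qquad P:=\sqrt{\nu(\eta)c_{xy}(\eta)}\ ,\qquad\tilde P:=\sqrt{\nu(\eta^{x,y})c_{yx}(\eta^{x,y})}\ ,
\]
where the sum runs over all $\eta$ for which $\eta^{x,y}$ is a configuration. Let $\cD(\nu):=\sum_b\cD_b(\nu)$, with the sum over unoriented bonds. For the open system, frozen sites are not changed by jumps, and $\cD_b:=0$ between two frozen sites.

Since $c_{xy}-c_{yx}=u_x-u_y$ and $c_{xy}+c_{yx}\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ibp}
\big|\nu\big(f\,(u_x-u_y)\big)\big|\le\|f\|_\infty\sqrt{2\cD_{xy}(\nu)}\qquad\text{if $f$ does not depend on $\eta_x,\eta_y$}\ .
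\end{equation}
Also, for any real function $g$ of $\eta$,
\begin{equation}\label{eq:amgm}
\sum_\eta\big[P^2(e^g-1)+\tilde P^2(e^{-g}-1)\big]\ge-\cD_b(\nu)\ .
\end{equation}

Let $\mathsf e(w)^2$ be the sum of $\cD_b(\nu)$ over the bonds in $w+[-1,1]^d$, so that $\sum_w\mathsf e(w)^2\le C\cD(\nu)$. Let $\sfd(x,x')$ be the infimum of $\sum_w\mathsf e(w)$ along lattice paths from $x$ to $x'$. For probability vectors $p,p'$ on the sites, write
\[
u[p]:=\sum_xp(x)u_x\ ,\qquad\sfd(p,p'):=\sum_{x,x'}p(x)p'(x')\sfd(x,x')\ ,\qquad\sfd(x,p):=\sfd(\delta_x,p)\ .
\]
The next lemma replaces the one- and two-block estimates. Its constants do not depend on the depths.

\begin{lemma}\label{lem:blocks}
For all $x\ne y$ and all $p,p'$,
\begin{align*}
|\nu(u_x-u[p])|&\le C\,\sfd(x,p)\ ,\\
|\nu(u_xu_y-u[p]^2)|&\le C\big(\sfd(x,p)+\sfd(y,p)+\|p\|_\infty\big)\ ,\\
\nu\big((u[p]-u[p'])^2\big)&\le C\big(\sfd(p,p')+\|p\|_\infty+\|p'\|_\infty\big)\ .
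\end{align*}
\end{lemma}
\begin{proof}
Summing \eqref{eq:ibp} along a path gives the first bound. It also gives $|\nu(u_w(u_x-u_{x'}))|\le C\sfd(x,x')$ for $w\notin\{x,x'\}$, because for $d\ge2$ a self-avoiding path through $w$ can be rerouted around $w$ inside $w+[-1,1]^d$. For $w\in\{x,x'\}$ we use the bound $1$. Averaging over $w,x,x'$ proves the third inequality. The second follows in the same way from $u_xu_y-u[p]^2=u_y(u_x-u[p])+u[p](u_y-u[p])$.
\end{proof}

For an antisymmetric $F$, let $\cL^Ff(\eta):=\sum_x\sum_{y\sim x}c_{xy}(\eta)\big(e^{F(x,y)}f(\eta^{x,y})-f(\eta)\big)$.

\begin{lemma}\label{lem:FK}
There is $C_0=C_0(\rho_0,T,d)$ such that, for all bounded measurable $F_t(x,y)=-F_t(y,x)$ and $V_t(\eta)$,
\begin{multline*}
\log\E\exp\Big\{\Sigma(F)+\theta_n\int_0^TV_t(\eta^n(t))\,\dd t\Big\}\\
\le C_0a_n+\theta_n\int_0^T\Big(\sum_b\sinh^2F_t(b)+\sup_\nu\{\nu(V_t)-\cD(\nu)\}\Big)\dd t\ .
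\end{multline*}
\end{lemma}
\begin{proof}
By the Feynman--Kac formula and Gronwall's inequality in $L^2(\mu_n)$ (cf.\ \cite[App.\ 1, \S7]{KL}), the left-hand side is at most $\theta_n\int_0^T\sup_f\langle f,(\cL^{F_t}+V_t)f\rangle_{\mu_n}\dd t$. The supremum is over $f\ge0$ such that $\nu=f^2\mu_n$ is a probability measure. The ratio
\[
e^{2g_b}:=\frac{\mu_n(\eta)c_{xy}(\eta)}{\mu_n(\eta^{x,y})c_{yx}(\eta^{x,y})}=\frac{\rho_0(x/n)(1-\rho_0(y/n))}{\rho_0(y/n)(1-\rho_0(x/n))}
\]
does not depend on $\eta$, and $|g_b|\le C/n$. The contribution of $b=xy$ to $\langle f,\cL^Ff\rangle_{\mu_n}$ is
\[
\sum_\eta\big[2\cosh(F(b)+g_b)P\tilde P-P^2-\tilde P^2\big]\le-\cD_b(\nu)+\cosh(F(b)+g_b)-1\ .
\]
Finally, $\cosh(F+g)-1\le\sinh^2F+\sinh^2g$ by convexity, and $\theta_n\sum_b\sinh^2g_b\le Ca_n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:LDP}. Part I}\label{sec:I}
Let $h(x)$ be the probability that simple random walk from $x$ visits $0$ before leaving $[-R,R]^d$, and let $\capa_R:=\sum_b(\nabla_bh)^2$. For $|x|=R$, the ratio $h(x)/\capa_R$ is the probability that the walk from $0$ leaves the cube through a given outgoing bond at $x$. Classical estimates on Green functions and on the Poisson kernel of a half-space \cite[Ch.\ 4, 8]{LL} give
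\begin{equation}\label{eq:rw}
\capa_R/\chi_R\xrightarrow{R\to\infty}\kappa\ ,\qquad\max_{|x|=R}h(x)\le C\chi_RR^{1-d}\ .
\end{equation}
Let $\cG$ be the generator of the open system, with the off-diagonal terms multiplied by $e^\lambda$ for jumps to the origin and by $e^{-\lambda}$ for jumps from it. Then $e^{t\cG}1(\eta)=\E_\eta[e^{\lambda Q_t}]$.

\subsubsection{Eigenfunctions}
A random subset $\cA$ of a finite set is \emph{strongly Rayleigh} if $\E\prod_{i\in\cA}z_i\ne0$ whenever all $z_i$ have positive imaginary part. We use the following facts.
\begin{itemize}
\item Deterministic sets are strongly Rayleigh. The property is preserved if a given transposition is applied, independently, with a given probability \cite[Thm.\ 4.20]{BBL}.
\item If the law of $\cA$ is reweighted by $\exp\sum_{i\in\cA}H_i$, with real $H_i$, then the events $\{i\in\cA\}$ are pairwise negatively correlated \cite[\S\S2, 4]{BBL}.
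\item The number of points of $\cA$ in a given subset is distributed as a sum of independent Bernoulli variables \cite[\S2]{Lig}.
\end{itemize}

\begin{proposition}\label{pr:eigen}
There is a measure $m_R^\alpha$ of mass $\capa_R$ satisfying \eqref{eq:scgf}. There are positive functions $U=U_{r,v,\lambda}$ with $\cG U=\Psi_{m_R^\alpha}(r,v,\lambda)U$ and the following properties. If $|\lambda|\le\Lambda$, then
\begin{equation}\label{eq:Ugrad}
\Big|\frac{U(\eta\pm\delta_x)}{U(\eta)}-1\Big|\le C_\Lambda h(x)\ .
\end{equation}
Moreover, $|\log U(\eta)|$ and the Lipschitz constant of $\log U(\eta)$ in $(r,v,\lambda)$ are at most $C_\Lambda\sum_{x\in B_R}\alpha_x$. The constant $C_\Lambda$ depends only on $\Lambda$.
\end{proposition}
\begin{proof}
We use the stirring construction. Give the site $x$ a number $\alpha_x$ of slots, each containing a token with a mark in $\{0,1\}$. The tokens in two slots at neighboring sites $x,y\in B_R$ are swapped at rate $1/(\alpha_x\alpha_y)$. For each bond from $x$ to a frozen site, the token in each slot at $x$ is removed at rate $1/\alpha_x$ and replaced by a new one. The new token has an independent Bernoulli mark, of parameter $v$ if it comes from the origin and $r$ if it comes from outside. The sums of the marks at the sites evolve as the open system.

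Let $A_t$ be the set of slots whose initial token has been removed at the origin by time $t$. Let $X_t$ be the number of tokens which came from outside and have been removed at the origin by then. The origin emits as many tokens as it removes, so exactly $|A_t|+X_t$ of the tokens it emitted have not been removed there. Let $\eta_i$ be the initial mark in slot $i$. Averaging over the other marks gives
\begin{equation}\label{eq:stirring}
\E_\eta\big[e^{\lambda Q_t}\big]=\E\exp\Big\{\zeta(r,v,\lambda)X_t+\sum_{i\in A_t}\big(\lambda\eta_i+\phi_v(-\lambda)\big)\Big\}\ .
\end{equation}
The successive sites of a token form a simple random walk, and each outer bond emits tokens at rate one. Hence $\P(i\in A_t)\le h(x)$ for a slot $i$ at $x$, and $\E X_t/t\to\capa_R$.

Fix $t$ and divide $[0,t]$ into $l$ steps. In each step, perform the possible moves in a fixed order, each with probability $t/l$ times its rate. Realize each possible replacement as a swap with an auxiliary slot of its own, called inner or outer according to the frozen site involved. Let $\cA$ be the set of all slots whose initial token ends in an inner slot. This set is obtained from the set of inner slots by applying the random transpositions in reverse order. It is therefore strongly Rayleigh and has a fixed cardinality. As $l\to\infty$, its non-auxiliary part and its number of outer slots converge in law to $(A_t,X_t)$, with all exponential moments.

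Let $p_i(H)$ be the probability of $\{i\in\cA\}$ after reweighting by $H$. Then $\partial p_i/\partial H_{i'}$ is the covariance of $\IND_{i\in\cA}$ and $\IND_{i'\in\cA}$. These covariances are non-positive for $i'\ne i$, and their sum over all $i'$ is zero. Hence
\[
\sum_{i'}|\partial p_i/\partial H_{i'}|=2p_i(1-p_i)\ .
\]
It follows that $p_i$ is $1$-Lipschitz for $\|\cdot\|_\infty$, and that $p_i(H)\le e^{2\|H\|_\infty}p_i(0)$. Let $i$ be a slot at $x$ with $\eta_i=0$, and let $H$ be the weights in \eqref{eq:stirring}, so that $\|H\|_\infty\le|\lambda|$. Then
\[
\frac{e^{t\cG}1(\eta+\delta_x)}{e^{t\cG}1(\eta)}=1+(e^\lambda-1)\lim_{l\to\infty}p_i(H)\in\big[e^{-|\lambda|},e^{|\lambda|}\big]\ .
\]
So this ratio differs from $1$ by at most $C_\Lambda h(x)$, and its logarithm is $C_\Lambda$-Lipschitz in $(r,v,\lambda)$.

For $r,v\in(0,1)$ the open system is irreducible. As $t\to\infty$, the ratios above converge to those of the Perron--Frobenius eigenfunction $U$, which we normalize to be $1$ on the empty configuration. This gives \eqref{eq:Ugrad}, and the other bounds follow by adding particles one at a time. We extend $U$ to $r,v\in[0,1]$ by continuity.

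By \eqref{eq:stirring}, the principal eigenvalue is $\lim_tt^{-1}\log\E e^{\zeta X_t}$. Every real $\zeta$ is attained with $r,v\in(0,1)$. In the discrete approximation, $X_t$ is a sum of independent Bernoulli variables, with parameters $\tau_1,\tau_2,\dots$, say. Thus $t^{-1}\log\E e^{\zeta X_t}=G_m(\zeta)$ with $m=t^{-1}\sum_i\tau_i\delta_{\tau_i}$, a measure of mass $\E X_t/t$. Weak limit points as $l\to\infty$ and then $t\to\infty$ give $m_R^\alpha$.
\end{proof}

Let $\partial$ be the outer vertex boundary of $[-R,R]^d$. Suppose that, in the rates of $\cG$, the sites $y\in\partial$ carry arbitrary frequencies $u_y$ in place of $r$. Then $\cG U/U$ becomes
\begin{equation}\label{eq:glue}
\Psi_{m_R^\alpha}(r,v,\lambda)+\sum_{y\in\partial}\psi_y\,(u_y-r)\ ,\qquad|\psi_y|\le C\chi_RR^{1-d}\ .
\end{equation}
Here, with $x$ the neighbor of $y$ in $B_R$,
\[
\psi_y:=(1-u_x)\Big(\frac{U(\eta+\delta_x)}{U(\eta)}-1\Big)-u_x\Big(\frac{U(\eta-\delta_x)}{U(\eta)}-1\Big)\ ,
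\]
and the bound follows from \eqref{eq:rw} and \eqref{eq:Ugrad}.

\subsubsection{Proof of Proposition \ref{pr:trap}}
Fix $\varphi\in(0,\pi/2)$. Choose $\varphi_*>0$ with $\varphi_*+\varphi<\pi/2$, and set
\[
\varphi_x:=\varphi_*+\varphi h(x)\ ,\qquad r:=\sin^2\varphi_*\ ,\qquad v:=\sin^2(\varphi_*+\varphi)\ ,\qquad e^{2\lambda}:=\frac{v(1-r)}{r(1-v)}\ .
\]
Then $e^\zeta=\cos^2\varphi$, and $\cG$ is self-adjoint with respect to $\otimes_x{\rm Bin}(\alpha_x,r)$. The variational formula for its largest eigenvalue reads
\[
\mathsf E_R:=-G_{m_R^\alpha}(\log\cos^2\varphi)=\min_\nu\cD(\nu)\ .
\]
Testing with $\nu=\otimes_x{\rm Bin}(\alpha_x,\sin^2\varphi_x)$ gives
\begin{equation}\label{eq:trial}
\mathsf E_R\le\sum_b\sin^2(\varphi\nabla_bh)\le\varphi^2\capa_R\ .
\end{equation}
Measures of bounded mass form a compact set, on which $m\mapsto G_m|_{(-\infty,0)}$ is injective and pointwise continuous. It therefore suffices to prove that $\mathsf E_R/\chi_R$ converges uniformly in $\alpha$, with limit $\kappa\varphi^2$ if $d=2$ and a smaller limit if $d\ge3$.

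\medskip\noindent
\textit{The case $d\ge3$.} Let $R'>R$. Extending a measure on $B_R$ by independent ${\rm Bin}(\alpha_x,r)$ variables does not change $\cD$. Hence $\mathsf E_{R'}\le\mathsf E_R$. Conversely, let $\nu$ be the minimizer on $B_{R'}$. Apply the tilted generator on $B_{R'}$ to the eigenfunction $U$ of $B_R$. By \eqref{eq:amgm} and \eqref{eq:glue},
\[
-\mathsf E_{R'}\le-\mathsf E_R+\sum_{y\in\partial}\nu\big(\psi_y(u_y-r)\big)\ .
\]
For each $y\in\partial$, draw a half-line from the origin through a uniform point of the unit cube centered at $y$. Join $y$ to the complement of $[-R',R']^d$ by a lattice path which avoids $[-R,R]^d$ and stays within bounded distance of this half-line. A bond $b$ at distance $|b|$ from the origin is used on average by at most $C(R/|b|)^{d-1}$ paths. Using \eqref{eq:ibp} along the paths, and then \eqref{eq:trial}, we get
\[
0\le\mathsf E_R-\mathsf E_{R'}\le C\sum_{|b|\ge R}|b|^{1-d}\sqrt{\cD_b(\nu)}\le CR^{1-d/2}\ .
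\]
This proves uniform convergence. On the bonds at the origin, $\nabla_bh$ does not tend to zero. Hence \eqref{eq:trial} shows that the limit is smaller than $\kappa\varphi^2$.

\medskip\noindent
\textit{The case $d=2$.} Let $\nu$ be the minimizer on $B_R$. Both $\cD(\nu)$ and $\max_b(\nabla_bh)^2$ are $O(\capa_R)$, and so tend to zero. Put $\bar u_x:=u_x-\sin^2\varphi_x$, which vanishes at frozen sites. With $e^g:=\tan\varphi_y/\tan\varphi_x$, expanding in $\bar u_x,\bar u_y$ gives
\begin{multline*}
c_{xy}(e^g-1)+c_{yx}(e^{-g}-1)=-\sin^2(\varphi_y-\varphi_x)-(2\cosh g-2)\,\bar u_x\bar u_y\\
+\bar u_x\frac{\sin2(\varphi_y-\varphi_x)}{\sin2\varphi_x}+\bar u_y\frac{\sin2(\varphi_x-\varphi_y)}{\sin2\varphi_y}\ .
\end{multline*}
Since $h$ is harmonic on $B_R$, the linear terms sum to $O(\sum_b|\nabla_bh|^3)=o(\capa_R)$. Let $p$ be uniform on a square of side $l$ containing $x$. By Lemma \ref{lem:blocks},
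\[
\nu(\bar u_x\bar u_y)\ge\nu\big((u[p]-\sin^2\varphi_x)^2\big)-Cl\sqrt{\capa_R}-Cl^{-2}\ .
\]
Since $l$ is arbitrary, $\nu(\bar u_x\bar u_y)\ge-o(1)$, uniformly in the bond and in $\alpha$. Also, $0\le2\cosh g-2\le C(\nabla_bh)^2$. Summing \eqref{eq:amgm} over the bonds gives $\mathsf E_R\ge(\varphi^2-o(1))\capa_R$. Together with \eqref{eq:trial} and \eqref{eq:rw}, this completes the proof.\qed

\subsection{Proof of Theorem \ref{th:LDP}. Part II(a)}\label{sec:IIa}
From now on,
\begin{equation}\label{eq:R}
R:=\lfloor\log^2n\rfloor\quad\text{if }d\ge3\ ,\qquad R:=\lfloor n/\log^3n\rfloor\quad\text{if }d=2\ .
\end{equation}
Then $\chi_R/\chi_n\to1$ and $R^d=o(n^2\chi_n)$. A site $z$ is \emph{good} if
\[
z+[-5R,5R]^d\subset[0,n)^d\qquad\text{and}\qquad\sum_{0<|x-z|\le5R}\alpha_x\le\frac{\ell_n}{\log^2n}\ ,
\]
and \emph{bad} otherwise. Let $\cT_\delta$ be the set of good sites with $\alpha_z>\delta\ell_n$. For large $n$, its points are more than $5R$ apart. We fix an environment with the following properties, which are proved in Appendix \ref{sec:env}.

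\begin{lemma}\label{lem:env}
There is a constant $C$ such that, almost surely, for every $\delta>0$:
\begin{enumerate}
\item[(E1)] $N_n^{-1}\sum_z\delta_{k_z}\to\sfn$ weakly on $\{s>\delta\}$;
\item[(E2)] $\limsup_na_n^{-1}\sum_z\alpha_z\IND_{\alpha_z\le\delta\ell_n}\le C\delta^{1-\beta}$;
\item[(E3)] the number of bad sites with $\alpha_z>\delta\ell_n$ is $o(N_n)$;
\item[(E4)] for large $n$ and all $r>0$, every ball of radius $r$ in $\T_n$ contains at most $C(\delta^{-\beta}N_n(r/n)^d+\log N_n)$ sites with $\alpha_z>\delta\ell_n$.
\end{enumerate}
\end{lemma}

Let $\iota_\eps$ be a standard mollifier supported in the ball of radius $\eps$, and let $\rho^{n,\eps}:=\rho^n*\iota_\eps$, the convolution being in space. For $x\in\T^d$ we use two probability vectors on $\T_n$:
\[
p_x(y):=\int\iota_\eps(x-x')\IND_{\lfloor nx'\rfloor=y}\,\dd x'\ ,\qquad p'_x(y):=\frac{\iota_\eps(x-y/n)\IND_{y\in\cT_\eps}}{\sum_{z\in\cT_\eps}\iota_\eps(x-z/n)}\ .
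\]
Along the process, $u[p_x]=\rho^{n,\eps}(t,x)$. The average $u[p'_x]$ involves only traps, so it moves slowly. By (E1) and (E3), it is well defined for large $n$, and $\|p'_x\|_\infty\le C_\eps/N_n$.

We call random variables $Z=Z^{n,\eps}$ \emph{negligible} if
\[
\limsup_{\eps\to0}\limsup_{n\to\infty}\frac1{a_n}\log\E\big[e^{\Lambda a_n|Z|}\big]=0\qquad\text{for all }\Lambda>0\ .
\]
By Jensen's inequality, it suffices to bound the left-hand side by a constant independent of $\Lambda$. Finite sums of negligible variables are negligible. We call functions $V(\eta)$ \emph{small} if
\[
|\nu(V)|\le o(1)\big(n^{d-2}+\cD(\nu)\big)\qquad\text{for all }\nu\ ,
\]
where $o(1)$ vanishes as $n\to\infty$ and then $\eps\to0$. In both definitions, the limits are required to be uniform in any further parameters, such as time. By Lemma \ref{lem:FK}:
\begin{itemize}
\item $n^{2-d}\int_0^TV_t(\eta^n(t))\dd t$ is negligible if $V_t$ is small;
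\item $\Sigma(F)/a_n$ is negligible if $F$ is uniformly bounded and $\int_0^T\sum_bF_t(b)^2\dd t=o(1)\,n^{d-2}$.
\end{itemize}

\begin{proposition}\label{pr:replace}
Fix $\delta>0$. The following functions are small:
\begin{enumerate}
\item[(i)] $n^{-2}\sum_{xy}f_{xy}\big(c_{xy}+c_{yx}-2\sigma(u[p_{x/n}])\big)$, for numbers $|f_{xy}|\le C$;
\item[(ii)] $n^{d-2}\int|u[p_x]-u[p'_x]|\,\dd x$ and $\chi_n\sum_{z\in\cT_\delta}|u[p_{z/n}]-u[p'_{z/n}]|$;
\item[(iii)] $\sum_{z\in\cT_\delta}\sum_{y\in z+\partial}\psi_y\,(u_y-u[p'_{z/n}])$, for functions $|\psi_y|\le C\chi_nR^{1-d}$ which do not depend on the sites $x$ with $R<|x-z|\le2R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\nu$ and set
\[
\cU(x):=\sum_{|w-x|\le10\eps n}\mathsf e(w)(1+|w-x|)^{1-d}\ .
\]
Let $|x-x'|\le3\eps n$. Join both points to a uniform site within distance $\eps n$ of $x$, along lattice approximations of straight segments. The path from $x$ visits $w$ with probability at most $C(1+|w-x|)^{1-d}$, and likewise for $x'$. Hence
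\begin{equation}\label{eq:riesz}
\sfd(x,x')\le C\big(\cU(x)+\cU(x')\big)\ .
\end{equation}

Let $\sfp_1,\sfp_2,\sfp_3$ be the uniform distributions on $\T_n$, on $\cT_\eps$, and on $\cT_\delta+[-2R,2R]^d$. We claim that
\begin{equation}\label{eq:Delta}
\Delta:=\sfp_1(\cU)+\sfp_2(\cU)+\sfp_3(\cU)\le o(1)\sqrt{n^{2-d}\cD(\nu)}\ .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\sfp_i(\cU)^2\le C\,\cD(\nu)\sum_{x,x'}\sfp_i(x)\sfp_i(x')\,g(1+|x-x'|)\ ,
\]
where $g(r):=r^{2-d}\IND_{r\le C\eps n}$ if $d\ge3$, and $g(r):=\log_+(C\eps n/r)$ if $d=2$. We must show that the double sum is $o(1)\,n^{2-d}$. For $\sfp_1$ this follows from $n^{-d}\int_0^\infty g(r)r^{d-1}\dd r\le C\eps^2n^{2-d}$. For $\cT\in\{\cT_\eps,\cT_\delta\}$ and $z\in\cT$, (E4) and an integration by parts give
\[
\frac1{|\cT|}\sum_{z'\in\cT\setminus\{z\}}g\big(|z-z'|/5\big)\le C\eps^2n^{2-d}+C\,g(R)\frac{\log N_n}{N_n}\ .
\]
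The last term is $o(n^{2-d})$ by \eqref{eq:R}. This controls the pairs $x,x'$ which belong to different traps. Pairs belonging to the same trap contribute $g(1)/|\cT_\eps|\le C\eps^\beta n^{2-d}$ for $\sfp_2$, and at most $Cg(R)/N_n=o(n^{2-d})$ for $\sfp_3$. This proves \eqref{eq:Delta}. It is now enough to bound the $\nu$-mean of each function by $Cn^{d-2}(\Delta+\sqrt\Delta+o(1))$.

Average $p_x$ and $p'_x$ over $x$ in $\T^d$, in $\T_n/n$, or in $\cT_\delta/n$. By (E1) and (E3), for large $n$ the results are at most $C\sfp_1$ and $C\sfp_2$, respectively. Since $c_{xy}+c_{yx}=u_x+u_y-2u_xu_y$, items (i) and (ii) follow from Lemma \ref{lem:blocks}, \eqref{eq:riesz} and the Cauchy--Schwarz inequality.

For (iii), let $p^y$ be uniform on the segment of $R$ sites which starts at $y$ and points away from the cube $z+[-R,R]^d$, orthogonally to its face. By \eqref{eq:ibp} along these segments,
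\[
\sum_{z,y}\big|\nu\big(\psi_y(u_y-u[p^y])\big)\big|\le C\chi_nR^{1-d}\sum_{z\in\cT_\delta}\sum_{|w-z|\le2R}\mathsf e(w)\le Cn^{d-2}\sfp_3(\cU)\ .
\]
What remains is at most $Cn^{d-2}$ times the average over $(z,y)$ of $\nu(|u[p^y]-u[p'_{z/n}]|)$. The average of the $p^y$ is at most $C\sfp_3$, and $\|p^y\|_\infty=1/R$. So Lemma \ref{lem:blocks} and \eqref{eq:riesz} apply again.
\end{proof}

\subsection{Proof of Theorem \ref{th:LDP}. Part II(b)}\label{sec:IIb}
For $E\in\cE$ and $\vartheta=(\bar\lambda,\lambda)\in\R\times C^1([0,T])$, define
\begin{align*}
J_E(\rho,j)&:=\langle j|E\rangle-\int_0^T\!\!\int\big(\rho\,\nabla\cdot E+\sigma(\rho)|E|^2\big)\dd x\,\dd t\ ,\\
J_\vartheta(k,v;\rho)&:=s\big(\bar\lambda v_0-\phi_{\rho_0(x)}(\bar\lambda)\big)+s\int\lambda\,\dd v-\int_0^T\Psi_m\big(\rho(t,x),v_t,\lambda_t\big)\dd t\ ,
\end{align*}
where $\int\lambda\,\dd v:=\lambda_Tv_T-\lambda_0v_0-\int_0^T\dot\lambda_tv_t\,\dd t$. The next proposition allows us to tilt each trap separately.

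\begin{proposition}\label{pr:mart}
Fix $E\in\cE$, $\delta>0$, and a bounded subset of $\R\times C^1([0,T])$. For every $A\subset\cT_\delta$ and every family $(\vartheta_z)_{z\in A}$ in this subset, let
\[
X:=J_E(\rho^{n,\eps},j^n)+\frac1{N_n}\sum_{z\in A}J_{\vartheta_z}(k_z,u^n_z;\rho^{n,\eps})\ .
\]
There is a random variable $M>0$ with $\E M=1$ such that $a_n^{-1}\log M-X$ is negligible, uniformly in $A$ and $(\vartheta_z)$. If $A=\emptyset$, then $M=\dd\P^E/\dd\P$.
\end{proposition}
\begin{proof}
Let $\eps<\delta$, and write $\vartheta_z=(\bar\lambda_z,\lambda_z)$ and $r_z:=u[p'_{z/n}]$. With $U^z$ the eigenfunction of Proposition \ref{pr:eigen} in the environment $\alpha_{z+\cdot}$, set
\[
\mathbf U_t(\eta):=\prod_{z\in A}U^z_{r_z,u_z,\lambda_z(t)}\big(\eta|_{z+B_R}\big)\ .
\]
Note that the parameters $r_z$ and $u_z$ are themselves functions of $\eta$. Since the sites of $A$ are good,
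\begin{equation}\label{eq:Usize}
|\log\mathbf U_t|+|\partial_t\log\mathbf U_t|\le CN_n\ell_n/\log^2n=o(a_n)\ .
\end{equation}

Let $\cB$ be the set of bonds with an endpoint in $A+B_R$. Then $|\cB|\le CN_nR^d=o(n^d)$. Put $\lambda_x:=0$ for $x\notin A$, and
\[
F_t(x,y):=E^n_t(x,y)\IND_{xy\notin\cB}+\lambda_y(t)-\lambda_x(t)\ .
\]
We take
\[
M:=\prod_{z\in A}e^{\bar\lambda_z\eta^n_z(0)-\alpha_z\phi_{\rho_0(z/n)}(\bar\lambda_z)}\ \frac{\mathbf U_T}{\mathbf U_0}\exp\Big\{\Sigma(F)-\int_0^T\Big(\theta_n\frac{\cL^{F_t}\mathbf U_t}{\mathbf U_t}+\partial_t\log\mathbf U_t\Big)\dd t\Big\}\ ,
\]
with all functions evaluated along $\eta^n$. The product over $A$ is a probability density with respect to $\mu_n$, and the rest is an exponential martingale at time $T$. Hence $\E M=1$. For $A=\emptyset$, $M$ is the Girsanov density of $\P^E$.

We now compute $\cL^F\mathbf U/\mathbf U$. The parameters change only in jumps across the $O(N_n)$ bonds which touch $\cT_\eps$. Such a jump changes each $r_z$ by $O(1/(N_n\ell_n))$, and at most one $u_z$ by $O(1/\ell_n)$. By the Lipschitz bound in Proposition \ref{pr:eigen}, the effect on $\log\mathbf U$ is $O(1/\log^2n)$. Rates, tilts and the ratios in \eqref{eq:Ugrad} are bounded. Therefore, treating the parameters as constants changes $\cL^F\mathbf U/\mathbf U$ by $O(N_n/\log^2n)=o(n^{d-2})$. The constants here depend on $\eps$, which is harmless since $n\to\infty$ first. By \eqref{eq:glue} and Proposition \ref{pr:trap},
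\begin{align*}
\frac{\cL^F\mathbf U}{\mathbf U}&=\sum_{xy\notin\cB}\Big(E^n(x,y)(u_x-u_y)+\tfrac12E^n(x,y)^2(c_{xy}+c_{yx})\Big)\\
&\quad+\chi_n\sum_{z\in A}\Psi_{m_z}(r_z,u_z,\lambda_z)+\sum_{z\in A}\sum_{y\in z+\partial}\psi_y(u_y-r_z)+o(n^{d-2})\ ,
\end{align*}
where $m_z:=m^{\alpha_{z+\cdot}}$.

The double sum is small by Proposition \ref{pr:replace}(iii). Indeed, $\psi_y$ depends only on the sites of $z+B_R$ and of $\cT_\eps$, and none of these satisfies $R<|x-z|\le2R$. By (ii), we may replace $r_z$ by $u[p_{z/n}]$ in $\Psi_{m_z}$.

In the first sum we may restore the bonds of $\cB$. By \eqref{eq:ibp}, this changes the $\nu$-mean by at most $Cn^{-1}\sqrt{|\cB|\cD(\nu)}+Cn^{-2}|\cB|$. After a summation by parts and (i), this sum equals
\[
n^{d-2}\int\big(\rho^{n,\eps}\,\nabla\cdot E+\sigma(\rho^{n,\eps})|E|^2\big)\dd x\ ,
\]
up to a small function. Finally,
\[
\frac{\Sigma(F)}{a_n}=\langle j^n|E\rangle-\frac{\Sigma(E^n\IND_\cB)}{a_n}+\frac1{N_n}\sum_{z\in A}\frac{\alpha_z}{\ell_n}\int\lambda_z\,\dd u^n_z\ ,
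\]
and the middle term is negligible because $|\cB|=o(n^d)$. The claim follows from \eqref{eq:Usize} and $\theta_n\chi_n=a_n/N_n$.
\end{proof}

The difference $X-\langle j^n|E\rangle$ is uniformly bounded if the sites of $A$ have depth at most $\ell_n/\delta$. In that case Lemma \ref{lem:FK} gives $\E e^{4a_nX}\le e^{Ca_n}$, uniformly in $\eps$. Fix $\gamma>0$, and apply H\"older's inequality on the event $|a_n^{-1}\log M-X|>\gamma$. For small $\eps$, large $n$ and every event $\Omega$, we obtain
\begin{equation}\label{eq:compare}
\E[M;\Omega]\le e^{\gamma a_n}\E[e^{a_nX};\Omega]+e^{-a_n/\gamma}\ ,\qquad\E[e^{a_nX}]\le e^{\gamma a_n}+e^{-a_n/\gamma}\ .
\end{equation}

\subsection{Proof of Theorem \ref{th:LDP}. Part II(c)}\label{sec:IIc}
For a set of sites $A$, let $h_A:=\max_{z\in A}h(\cdot-z)$. Then $\sum_b(\nabla_bh_A)^2\le|A|\capa_R\le C\chi_n|A|$. For a function $f$ on $\T_n$, we write $\nabla f(x,y):=f(y)-f(x)$.

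\begin{proposition}\label{pr:tight}
The sequence $\cY^n$ is exponentially tight with speed $a_n$.
\end{proposition}
\begin{proof}
For $j^n$, it suffices to bound each of countably many coordinates. This is done by Lemma \ref{lem:FK}, which gives
\begin{equation}\label{eq:jmom}
\limsup_{n\to\infty}\frac1{a_n}\log\E e^{a_n\langle j^n|E\rangle}\le C_0+\|E\|_{L^2}^2\ .
\end{equation}
For the other two fields we use \cite[Lem.\ 3.3]{FK}. In a complete separable metric space, it suffices to find, for all $\gamma,\Lambda>0$, a compact set whose $\gamma$-neighborhood is missed with probability at most $e^{-\Lambda a_n}$ for large $n$.

Let $A\subset\cT_\delta$ and $0<t-t'\le\tau$, and take $F=\pm\Lambda\IND_{(t',t]}\nabla h_A$. Since the sites of $A$ are good, $\Sigma(F)=\pm\Lambda\sum_{z\in A}(\eta^n_z(t)-\eta^n_z(t'))+o(a_n)$. By Lemma \ref{lem:FK},
\[
\log\E\exp\Big\{\pm\Lambda\sum_{z\in A}\big(\eta^n_z(t)-\eta^n_z(t')\big)\Big\}\le\big(C_0+C_{\Lambda,\delta}\,\tau+o(1)\big)a_n\ .
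\]
There are only $2^{|\cT_\delta|}=e^{o(a_n)}$ choices of $A$. Hence $a_n^{-1}\sum_{z\in\cT_\delta}|\eta^n_z(t)-\eta^n_z(t')|$ is negligible as $\tau\to0$, uniformly in $t,t'$. For $T/\tau\in\N$ and $v\in\{u^n_z\}$, let $v^{[\tau]}(t):=v(\tau\lfloor t/\tau\rfloor)$. By Jensen's inequality in $t$ and (E3),
\begin{equation}\label{eq:modulus}
\frac1{N_n}\sum_{z:\,\alpha_z>\delta\ell_n}\big\|u^n_z-(u^n_z)^{[\tau]}\big\|_\V\quad\text{is negligible as }\tau\to0\ .
\end{equation}

Replace each trajectory in $\Pi^n$ by its step approximation. Step functions on a fixed grid form a compact subset of $\V$, so by (E1) the resulting measures stay in a deterministic compact set. Metrize the space of measures by $\sum_l2^{-l}\min\{1,\|\varsigma_l(\Pi-\Pi')\|_{\rm BL}\}$, where $\|\cdot\|_{\rm BL}$ is the bounded Lipschitz norm and $\varsigma_l\in C_c^\infty((0,\infty);[0,1])$ is a function of $s$ equal to $1$ on $[1/l,l]$. Then \eqref{eq:modulus} gives exponential tightness of $\Pi^n$.

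Finally, $\rho^n$ is within $C\eps$ of $\rho^{n,\eps}$. By Proposition \ref{pr:replace}(ii), the $L^1$ distance from $\rho^{n,\eps}$ to the field $u[p'_x]$ is negligible. By \eqref{eq:modulus} with $\delta=\eps$, the latter field may be replaced by its step approximation in time. For fixed $\tau$, the $[0,1]$-valued fields of this form make up a compact subset of $L^2([0,T];H^{-1})$.
\end{proof}

By \cite[Thm.\ 3.7]{FK}, every subsequence has a further subsequence along which $\cY^n$ satisfies the LDP with a good rate function $I^*$. We fix such a subsequence.

\begin{lemma}\label{lem:apriori}
Let $\cY=(\rho,j,\Pi)$ with $I^*(\cY)<\infty$. Then the $K$-marginal of $\Pi$ is $\sfn$, and
\begin{equation}\label{eq:energy}
\|j\|_{L^2}^2+\|\nabla\rho\|_{L^2}^2\le C\big(1+I^*(\cY)\big)\ .
\end{equation}
Moreover, if $H(t,x)$ is a polynomial in $t$ and a trigonometric polynomial in $x$, then
\begin{equation}\label{eq:cons-weak}
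\lim_{\delta\to0}\int\IND_{\delta<s\le1/\delta}\Big(s\int H(\cdot,x)\,\dd v\Big)\dd\Pi=\langle j|\nabla H\rangle\ .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is (E1). By \eqref{eq:jmom} and the large deviation lower bound, $I^*(\cY)\ge\langle j|E\rangle-\|E\|_{L^2}^2-C_0$ for all $E\in\cE$. This bounds $j$. Next, apply Lemma \ref{lem:FK} with $F=0$ and $V=\sum_{xy}E^n(x,y)(u_x-u_y)$. By \eqref{eq:ibp}, $\nu(V)-\cD(\nu)\le\frac12\sum_bE^n(b)^2$. Hence $I^*(\cY)\ge\iint\rho\,\nabla\cdot E-\frac12\|E\|_{L^2}^2-C_0$, which bounds $\nabla\rho$.

Let $H^n_t(x):=H(t,x/n)$ and $A:=\{z:\alpha_z>\ell_n/\delta\}$. The difference $\Sigma(\nabla H^n)/a_n-\langle j^n|\nabla H\rangle$ is negligible, since the two tilts differ by $O(n^{-2})$ on each bond. The variable $\Sigma(\nabla(h_AH^n))/a_n$ is negligible as $\delta\to0$, because
\[
\sum_b\big(\nabla_b(h_AH^n)\big)^2\le C|A|\big(\chi_n+R^dn^{-2}\big)\le C\delta^\beta n^{d-2}\ .
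\]
On the other hand,
\[
\frac{\Sigma\big(\nabla((1-h_A)H^n)\big)}{a_n}=\frac1{a_n}\sum_{x\notin A}(1-h_A(x))\,\alpha_x\int H^n(x)\,\dd u^n_x\ ,
\]
and the integrals are uniformly bounded. Sites $x\notin A$ with $h_A(x)>0$ are bad. By (E2) and (E3), the last display is within $C\delta^{1-\beta}+o(1)$ of the integral in \eqref{eq:cons-weak}, computed for $\Pi^n$.

So the difference of the two sides of \eqref{eq:cons-weak}, taken before the limit and evaluated at $\cY^n$, is negligible as $\delta\to0$. This difference is continuous at $\cY$, since $\sfn$ does not charge $\{s=\delta\}$ or $\{s=1/\delta\}$. As $I^*(\cY)<\infty$, the large deviation lower bound forces \eqref{eq:cons-weak}.
\end{proof}

\subsection{Proof of Theorem \ref{th:LDP}. Part III(a)}\label{sec:IIIa}

\begin{proposition}\label{pr:max}
Let $E\in\cE$, and let $\vartheta^1,\dots,\vartheta^l:K\to\R\times C^1([0,T])$ be continuous with compact support. On $\{I^*<\infty\}$, define
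\[
\cJ(\rho,j,\Pi):=J_E(\rho,j)+\int\max_{i\le l}J_{\vartheta^i(k)}(k,v;\rho)\,\Pi(\dd k,\dd v)\ .
\]
Then $\cJ-I^*$ attains its supremum, and this supremum is zero.
\end{proposition}
\begin{proof}
Let $\cJ^\eps$ be $\cJ$ with $\rho*\iota_\eps$ in place of $\rho$. It is defined and continuous on the whole space. Choose $\delta$ so that all $\vartheta^i$ are supported in $\{\delta<s<1/\delta\}$, and let $A$ be the set of good sites in this range.

By (E3), $\cJ^\eps(\cY^n)$ equals, up to $o(1)$, the maximum of the variables $X$ of Proposition \ref{pr:mart} over all choices $\vartheta_z\in\{\vartheta^1(k_z),\dots,\vartheta^l(k_z)\}$, $z\in A$. There are $l^{|A|}=e^{o(a_n)}$ such choices. Hence \eqref{eq:compare} and Varadhan's lemma \cite[Thm.\ 4.3.1]{DZ}, whose moment condition follows from \eqref{eq:jmom}, give
\[
\sup(\cJ^\eps-I^*)=\lim_n\frac1{a_n}\log\E e^{a_n\cJ^\eps(\cY^n)}\xrightarrow{\eps\to0}0\ .
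\]
By Lemma \ref{lem:apriori},
\begin{equation}\label{eq:Jeps}
|\cJ|\le C(1+I^*)^{1/2}\ ,\qquad|\cJ^\eps-\cJ|\le C\eps\,(1+I^*)^{1/2}\ .
\end{equation}
So all these suprema may be restricted to one sublevel set of $I^*$. This set is compact, and on it $\cJ^\eps\to\cJ$ uniformly.
\end{proof}

We claim that $\sup_\vartheta J_\vartheta(k,v;\rho)=S(k,v;\rho)$. The inequality $\le$ is clear. Suppose that the supremum $S'$ is finite. Then $s\int\lambda\,\dd v\le S'+C_\Lambda\int|\lambda|\,\dd t$ whenever $|\lambda|\le\Lambda$. Thus $\dd v$ is a finite measure on $[0,T]$, and its singular part has total variation at most $S'/(s\Lambda)$ for every $\Lambda$. So $v$ is absolutely continuous. The supremum then extends to bounded measurable $\lambda$, and pointwise optimization gives $S'=S$.

Now let $I^*(\cY)<\infty$. Take a dense sequence $\vartheta_1=0,\vartheta_2,\dots$ in $\R\times C^1([0,T])$, and apply Proposition \ref{pr:max} with $\vartheta^i(k):=\varsigma_l(s)\vartheta_i$, $i\le l$. Let $l\to\infty$, using Fatou's lemma, and then optimize over $E$. This gives
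\[
I^*(\cY)\ge I_{\rm bulk}(\rho,j)+\int S\,\dd\Pi\ .
\]
In particular, $\int S\,\dd\Pi<\infty$. For $H$ uniformly bounded and of uniformly bounded variation in time, $|s\int H\,\dd v|\le C\min\{s,1+S\}$, which is $\Pi$-integrable. So we may remove the cutoff in \eqref{eq:cons-weak}, and then let $H$ approximate $\IND_{[0,t]}f$. This gives \eqref{eq:cons}. Hence $\cY$ is admissible, and
\begin{equation}\label{eq:upper}
I^*\ge I\ .
\end{equation}

We say that a graph $(\rho,j,v)$, with $\nabla\rho\in L^2$, is \emph{controlled} by $(E,\lambda)$ if it satisfies \eqref{eq:cons} and
\begin{equation}\label{eq:controlled}
j=-\nabla\rho+2\sigma(\rho)E\ ,\qquad s\dot v_t(k)=\sfq_m\big(\rho(t,x),v_t(k),\lambda_t(k)\big)\ .
\end{equation}
Its cost is then
\begin{equation}\label{eq:cost}
I=\iint\sigma(\rho)|E|^2\,\dd x\,\dd t+\int s\Ent(v_0|\rho_0)\,\dd\sfn+\iint(\lambda\sfq-\Psi)(\rho,v,\lambda)\,\dd t\,\dd\sfn\ .
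\end{equation}

\begin{lemma}\label{lem:exposed}
Let $E\in\cE$, and let $(\bar\lambda,\lambda):K\to\R\times C^1([0,T])$ be continuous with compact support. There is a graph $\cY$ controlled by $(E,\lambda)$, with $v_0(k)=\phi'_{\rho_0(x)}(\bar\lambda(k))$, such that $I^*(\cY)=I(\cY)<\infty$.
\end{lemma}
\begin{proof}
Let $\cY$ be a maximizer in Proposition \ref{pr:max}, with $l=1$. Then $I(\cY)\le I^*(\cY)=\cJ(\cY)\le I(\cY)$. Hence $J_E=I_{\rm bulk}$ at $\cY$, and $J_{\vartheta(k)}=S$ holds $\Pi$-a.e. Equality in these Legendre transforms gives \eqref{eq:controlled} and the value of $v_0$. Since $\sfq$ is Lipschitz in $v$, the trajectory is determined by $k$. So $\cY$ is a graph.
\end{proof}

\subsection{Proof of Theorem \ref{th:LDP}. Part III(b)}\label{sec:IIIb}
We must approximate an arbitrary graph of finite cost by the graphs of Lemma \ref{lem:exposed}. We measure controls with
\[
\Theta(\lambda):=\Upsilon(\lambda)\,G'(|\lambda|)\ .
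\]
By \eqref{eq:Gprop}, $|\sfq|\le G'(|\lambda|)$. Treating $|\lambda|\le1$ and $|\lambda|>1$ separately, and using \eqref{eq:Llower}, we get, for all $r,v\in[0,1]$,
\begin{equation}\label{eq:Theta}
c\,\Upsilon\big(\sfq-\kappa(r-v)\big)\le\lambda\sfq-\Psi\le C\,\Theta(\lambda)\ .
\end{equation}

We also need the monotonicity
\begin{equation}\label{eq:monotone}
\partial_r\sfq\ge0\ ,\qquad\partial_v\sfq\le0\ .
\end{equation}
Indeed, with $\omega:=e^\zeta-1$,
\[
\partial_r\sfq=\int\frac{(1+\tau\omega)\,\partial_r\partial_\lambda\omega-\tau\,\partial_r\omega\,\partial_\lambda\omega}{(1+\tau\omega)^2}\,m(\dd\tau)\ .
\]
The numerator is affine in $\tau$. It equals $(1-v)e^\lambda+ve^{-\lambda}>0$ at $\tau=0$, and $e^{2\zeta}\partial_r\phi_r'(\lambda)>0$ at $\tau=1$. The second inequality follows from $\sfq(r,v,\lambda)=-\sfq(v,r,-\lambda)$.

\begin{lemma}[Stability]\label{lem:stable}
Let $(\rho,j,v)$ and $(\rho^i,j^i,v^i)$, $i\in\N$, be controlled by $(E,\lambda)$ and $(E^i,\lambda^i)$. Assume that $E^i\to E$ in $L^2$, that $\int s|v^i_0-v_0|^2\dd\sfn\to0$, that $\lambda^i\to\lambda$ a.e., and that $\sup_i\Theta(\lambda^i)\in L^1(\dd t\otimes\sfn)$. Then
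\[
\sup_{t\le T}\int s\,|v^i_t-v_t|^2\,\dd\sfn\xrightarrow{i\to\infty}0\ .
\]
\end{lemma}
\begin{proof}
For $\gamma\in(0,1)$, let $\Phi(t):=\sqrt{t^2+\gamma^2}-\gamma$. Then $|\Phi'|\le1$, $\Phi''\le1/\gamma$, $|t|\Phi''(t)\le1$ and $t^2\Phi''(t)\le\gamma$. Put
\[
w:=\rho^i-\rho\ ,\qquad W:=v^i-v\ ,\qquad q:=s\dot W\ ,\qquad\Delta:=\Phi'(W)-\Phi'(w)\ .
\]

\smallskip\noindent
\textit{Step 1.} We claim that, for all $t\le T$,
\begin{equation}\label{eq:entropy}
\int s\,\Phi(W_t)\,\dd\sfn\le\int s\,\Phi(W_0)\,\dd\sfn+\int_0^t\!\!\int q\Delta\,\dd\sfn\,\dd t'+\int_0^t\!\!\int(j^i-j)\cdot\nabla\Phi'(w)\,\dd x\,\dd t'\ .
\end{equation}
Formally, this is \eqref{eq:cons} tested with $\Phi'(w)$. Since $q$ need not be integrable near $s=0$, we first average in time. Let a superscript $\tau$ denote the average over $[t,t+\tau]$.

Write $q=\kappa(w-W)+\varrho$. By \eqref{eq:Theta}, $\Upsilon(\varrho)\le C\sup_i\Theta(\lambda^i)$. The increments of $sW$ are bounded by $\min\{2s,\int_0^T|q|\,\dd t\}$, which is $\sfn$-integrable. So $q^\tau$ is integrable, and \eqref{eq:cons} gives $\int q^\tau f\,\dd\sfn=\int(j^i-j)^\tau\cdot\nabla f\,\dd x$ at each time. By mollification, this holds for all bounded $f\in H^1$. Taking $f=\Phi'(w^\tau)$ gives \eqref{eq:entropy}, with equality, for the averaged quantities.

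Let $\tau\to0$, with $t<T$ fixed. The difference of the first two integrals converges by dominated convergence, and the last integral converges because $j^i-j$ and $\nabla w$ are in $L^2$. For the remaining one, note that $(w-W)\Delta\le-\gamma\Delta^2$ and $|\Delta|\le2$. Therefore
\begin{equation}\label{eq:absorb}
q\Delta\le|\varrho||\Delta|-\kappa\gamma\Delta^2\le C_\gamma\Upsilon(\varrho)\ .
\end{equation}
The same holds for the averages, where $\Upsilon(\varrho^\tau)\le(\Upsilon(\varrho))^\tau$ by convexity. These upper bounds converge in $L^1$, so Fatou's lemma gives \eqref{eq:entropy} for $t<T$. The case $t=T$ follows by letting $t\uparrow T$.

\smallskip\noindent
\textit{Step 2.} By \eqref{eq:controlled} and Young's inequality,
\[
(j^i-j)\cdot\nabla\Phi'(w)\le\Phi''(w)\,|\sigma(\rho^i)E^i-\sigma(\rho)E|^2\le\frac2\gamma|E^i-E|^2+2\gamma|E|^2\ .
\]
By \eqref{eq:absorb} and Fatou's lemma, $\limsup_i\iint(q\Delta)_+\le\iint\cR_\gamma$, where
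\[
\cR_\gamma(t,k):=\sup_{w,W}\big(\sfq(\rho+w,v+W,\lambda)-\sfq(\rho,v,\lambda)\big)\big(\Phi'(W)-\Phi'(w)\big)\ge0\ .
\]
The supremum is over all numbers $w,W$ with $\rho+w,v+W\in[0,1]$.

By \eqref{eq:monotone}, the first factor equals $Aw-BW$, where $A,B\ge0$ are bounded locally in $\lambda$. Since $t\Phi'(t)\ge|t|-\gamma$,
\[
(Aw-BW)\Delta\le A\big(|w|-w\Phi'(w)\big)+B\big(|W|-W\Phi'(W)\big)\le(A+B)\gamma\ .
\]
Thus $\cR_\gamma\to0$ pointwise as $\gamma\to0$.

We also have $\cR_\gamma\le C\Theta(\lambda)$, uniformly in $\gamma$. For $|\lambda|$ bounded below, this follows from $\cR_\gamma\le4G'(|\lambda|)$. For small $|\lambda|$, we have $|A-\kappa|+|B-\kappa|\le C|\lambda|$ and
\[
(Aw-BW)\Delta=-B|w-W||\Delta|+(A-B)w\Delta\ .
\]
This is positive only if $|w-W|\le C|\lambda||w|\le|w|/2$. In that case $|\Delta|\le C|\lambda|$, because $|t|\Phi''(t)\le1$, and so the expression is at most $C\lambda^2$. By dominated convergence, $\iint\cR_\gamma\to0$.

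Finally, $t^2/3\le\Phi(t)\le t^2/(2\gamma)$ on $[-1,1]$. Let $i\to\infty$ and then $\gamma\to0$ in \eqref{eq:entropy}.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $\cY=(\rho,j,v)$ be controlled by $(E,\lambda)$, with $E\in L^2$, $\Theta(\lambda)\in L^1(\dd t\otimes\sfn)$ and $I(\cY)<\infty$. Assume that $v_0$ stays away from $0$ and $1$. Then $I^*(\cY)\le I(\cY)$.
\end{lemma}
\begin{proof}
Choose $E^i\in\cE$ converging to $E$ in $L^2$. Since $\Ent(v_0|\rho_0)$ is comparable to $(v_0-\rho_0)^2$, we have $v_0-\rho_0\in L^2(s\,\sfn)$. Choose $v^i_0:K\to(0,1)$ such that $v^i_0-\rho_0$ is continuous, has compact support, and converges to $v_0-\rho_0$ in this space.

Truncate $\lambda$ in size and in $s$, and approximate the truncations boundedly and a.e. This gives continuous, compactly supported $\lambda^i:K\to C^1([0,T])$ with $\lambda^i\to\lambda$ a.e.\ and $\Theta(\lambda^i)\to\Theta(\lambda)$ in $L^1$. Along a subsequence, $\sup_i\Theta(\lambda^i)$ is integrable.

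Let $\cY^i$ be the graphs given by Lemma \ref{lem:exposed} for these data. By \eqref{eq:cost} and \eqref{eq:Theta}, $I^*(\cY^i)=I(\cY^i)$ is bounded. So, along a subsequence, $\cY^i$ converges to some $(\rho',j',\Pi')$, at which $I\le I^*<\infty$. By Lemma \ref{lem:stable}, $\Pi'=\Pi$.

By \eqref{eq:Llower}, both $\Upsilon(s\dot v-\kappa(\rho-v))$ and $\Upsilon(s\dot v-\kappa(\rho'-v))$ are integrable for $\dd t\otimes\sfn$. Hence so is $\Upsilon(\rho-\rho')$. This function does not depend on $s$, and $\int s^{-1-\beta}\dd s=\infty$. Therefore $\rho'=\rho$.

By \eqref{eq:energy} and interpolation, $\rho^i\to\rho$ in $L^2$. Then \eqref{eq:controlled} gives $j'=j$. Along a further subsequence, $\rho^i\to\rho$ and $v^i\to v$ a.e. By dominated convergence in \eqref{eq:cost}, $I(\cY^i)\to I(\cY)$. The claim follows from the lower semicontinuity of $I^*$.
\end{proof}

\begin{proposition}\label{pr:lower}
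$I^*(\cY)\le I(\cY)$ for every graph $\cY$.
\end{proposition}
\begin{proof}
Let $\cY=(\rho,j,v)$ with $I(\cY)<\infty$. For $\eps\in(0,1)$, define $\tilde\cY$ by
\[
\tilde\rho:=(1-\eps)\rho+\eps\rho_0\ ,\qquad\tilde\jmath:=(1-\eps)j\ ,\qquad\tilde v:=(1-\eps)v+\eps\rho_0\ .
\]
This triple satisfies \eqref{eq:cons}, and it converges to $\cY$ as $\eps\to0$. Write $q:=s\dot v$, $L:=L(\rho,v,q)$, $\tilde L:=L(\tilde\rho,\tilde v,(1-\eps)q)$ and $\tilde\zeta(\lambda):=\zeta(\tilde\rho,\tilde v,\lambda)$.

Since $\phi_r(\lambda)$ is concave in $r$ and convex in $\lambda$,
\[
\phi_{\tilde\rho}(\lambda)\ge(1-\eps)\phi_\rho(\lambda)+\eps\phi_{\rho_0}(\lambda)\ge\phi_\rho((1-\eps)\lambda)+\eps\rho_0\lambda\ .
\]
Adding the same inequality for $(\tilde v,-\lambda)$ gives $\tilde\zeta(\lambda)\ge\zeta(\rho,v,(1-\eps)\lambda)$. Hence $\tilde L\le L$. By the convexity of $I_{\rm bulk}$ and of $\Ent$,
\[
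I(\tilde\cY)\le I(\cY)+\eps\,I_{\rm bulk}(\rho_0,0)\ .
\]
It is therefore enough to show that Lemma \ref{lem:interior} applies to $\tilde\cY$. In the rest of the proof, constants may depend on $\eps$.

The functions $\tilde\rho$ and $\tilde v$ stay away from $0$ and $1$. Hence $E:=(\tilde\jmath+\nabla\tilde\rho)/(2\sigma(\tilde\rho))$ is in $L^2$, and $\tilde\zeta(\lambda)\ge|\lambda|-C_1$ for some $C_1$. Choose $\Lambda\ge2C_1/\eps$ so large that $\operatorname{sgn}(\lambda)\tilde\zeta'(\lambda)\ge1/2$ for $|\lambda|\ge\Lambda$. For such $\lambda$, we have $\tilde\zeta(\lambda)\ge(1-\eps/2)|\lambda|\ge\zeta(\rho,v,(1-\eps/2)\lambda)$, and thus
\begin{equation}\label{eq:slack}
(1-\eps)\lambda q-G(\tilde\zeta(\lambda))\le L-\tfrac\eps2\lambda q\ .
\end{equation}

Wherever $L<\infty$, the left-hand side tends to $-\infty$ as $|\lambda|\to\infty$. This follows from \eqref{eq:slack} when $\lambda q>0$, and from $G(\zeta)\ge\kappa\zeta$ otherwise. Being strictly concave, it has a unique maximizer $\lambda=\lambda_t(k)$ on $\R$, with maximum $\tilde L\ge0$. Thus $\tilde\cY$ is controlled by $(E,\lambda)$.

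It remains to integrate $\Theta(\lambda)$. On $[-\Lambda,\Lambda]$ we have $\partial_\lambda^2\Psi(\tilde\rho,\tilde v,\cdot)\ge G'(\tilde\zeta)\tilde\zeta''\ge c$. So, if $|\lambda|\le\Lambda$, then $\Theta(\lambda)\le C\lambda^2\le C\tilde L$. If $|\lambda|>\Lambda$, then \eqref{eq:slack} and $G''\le G'$ give
\[
\frac2\eps L\ge(1-\eps)\lambda q=\lambda\,\tilde\zeta'(\lambda)\,G'(\tilde\zeta(\lambda))\ge\tfrac12e^{-C_1}|\lambda|\,G'(|\lambda|)\ge c\,\Theta(\lambda)\ .
\]
In both cases $\Theta(\lambda)\le CL$, which is integrable.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:LDP}]
Forgetting the labels is a continuous map. By the contraction principle, along our subsequence the unlabeled triple satisfies the LDP with a good rate function. Its value at $\cY$ is the infimum of $I^*$ over the labeled versions of $\cY$. By \eqref{eq:upper}, this value is at least $I(\cY)$.

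Conversely, let $I(\cY)<\infty$. Disintegrate $\Pi$ with respect to $\sfn$, and represent the resulting kernel as a measurable function of the type and of a uniform variable $\xi$. This gives a labeled version of $\cY$ which is a graph and has the same cost. By Proposition \ref{pr:lower}, the contracted rate function equals $I$.

Since $I$ does not depend on the subsequence, the LDP holds along the full sequence. The statement does not involve the labels, so by Fubini's theorem it holds for $\Q$-a.e.\ $\alpha$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:Burgers}}\label{sec:cor}
Choose $\cE$ so that it contains $E$. If $v_0=\rho_0$ and $s\dot v=\kappa(\rho-v)$, then
\[
s(v_t-v_0)=\kappa\int_0^te^{-\kappa(t-t')/s}\big(\rho(t',x)-\rho_0(x)\big)\dd t'\ .
\]
Moreover,
\[
\int_0^\infty\kappa e^{-\kappa t/s}\,\beta s^{-1-\beta}\,\dd s=\kappa^{1-\beta}\,\Gamma(1+\beta)\,t^{-\beta}\ .
\]
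So, for these trajectories, \eqref{eq:cons} is the same as \eqref{eq:weak}. Weak solutions of \eqref{eq:Burgers} therefore correspond exactly to graphs controlled by $(E,0)$ with $v_0=\rho_0$. Such a graph $\cY^E$ exists by Lemma \ref{lem:exposed}. It is unique by Lemma \ref{lem:stable}, applied to a constant sequence, because $\rho=v+s\dot v/\kappa$.

As in the proof of Lemma \ref{lem:exposed}, $J_E-I\le0$, with equality only at $\cY^E$. Let $\cC$ be a closed set which does not contain $\cY^E$. Use \eqref{eq:compare} with $A=\emptyset$, the upper bound in Varadhan's lemma, and \eqref{eq:Jeps}. Letting $\eps\to0$ and then $\gamma\to0$, we obtain
\[
\limsup_{n\to\infty}\frac1{a_n}\log\P^E(\cY^n\in\cC)\le\sup_\cC\,(J_E-I)\ .
\]
By \eqref{eq:Jeps} and the compactness of the sublevel sets of $I$, this supremum is either $-\infty$ or attained. Hence it is negative.\qed

\appendix
\section{Estimates on the environment}\label{sec:env}
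We prove Lemma \ref{lem:env}. By monotonicity, it is enough to consider $\delta$ equal to a power of $2$. Recall that $n^d\ell_n^{-\beta}=N_n\ge\log n$. We use that a sum $X$ of independent $[0,1]$-valued variables satisfies
\begin{equation}\label{eq:chernoff}
\Q(X\ge2\E_\Q X+t)\le e^{-t}\ ,\qquad\Q(|X-\E_\Q X|\ge\gamma\E_\Q X)\le2e^{-\gamma^2\E_\Q X/3}\ ,
\end{equation}
for $t>0$ and $\gamma\in(0,1)$. In $d=2$ these bounds need not be summable over $n$, so we work along geometric sequences.

\subsubsection*{Proof of {\rm(E1)}}
By Proposition \ref{pr:trap}, $m^\alpha$ is a uniform limit of local functions of $(\alpha_x)_{x\ne0}$. It therefore suffices to prove, for countably many choices of $(B,s,f)$, that
\[
\frac1{N_n}\sum_{z\in nB}f(\alpha_{z+\cdot},\xi_z)\,\IND_{\alpha_z>s\ell_n}\xrightarrow{n\to\infty}|B|\,s^{-\beta}\,\E_\Q f\qquad\text{a.s.}
\]
Here $B=\prod_i[0,t_i)\subset[0,1)^d$, $s>0$, and $f$ is a $[0,1]$-valued function of the label and of finitely many $\alpha_x$, $x\ne0$.

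The sum splits into finitely many sums of i.i.d.\ variables. Let $n_i:=\lfloor(1+\gamma)^i\rfloor$. For $n_i\le n\le n_{i+1}$, it lies between the sums formed with $(n_iB,\ell_{n_{i+1}})$ and with $(n_{i+1}B,\ell_{n_i})$. Since $N_{n_i}\ge ci$, \eqref{eq:chernoff} and the Borel--Cantelli lemma show that these two sums are a.s.\ asymptotic to their means. Now use \eqref{eq:tail} and let $\gamma\to0$.

\smallskip
In the remaining proofs, $2^{i-1}<n\le2^i$. We write $N$, $\ell$ and $\bar R$ for the values of $N_n$, $\ell_n$ and $R$ at $2^i$.

\subsubsection*{Proof of {\rm(E2)}}
The variables $\alpha_z\IND_{\alpha_z\le\delta\ell}/(\delta\ell)$, $z\in[0,2^i)^d$, take values in $[0,1]$. By \eqref{eq:tail}, their sum has mean at most $C\delta^{-\beta}N$. Apply \eqref{eq:chernoff} with $t=2\log N$, and the Borel--Cantelli lemma.

\subsubsection*{Proof of {\rm(E3)}}
By (E1), only $o(N_n)$ sites with $\alpha_z>\delta\ell_n$ are within distance $5R$ of the boundary of $[0,n)^d$. The other bad sites with $\alpha_z>\delta\ell_n$ are among the $z\in[0,2^i)^d$ with
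\[
\alpha_z>c\,\delta\ell\qquad\text{and}\qquad\sum_{0<|x-z|\le5\bar R}\alpha_x>c\,\ell/i^2\ .
\]
These two events are independent. Since $\E_\Q\min\{1,\alpha_0/t\}\le Ct^{-\beta}$, the second one has probability at most $C\bar R^d(\ell/i^2)^{-\beta}\le Ci^{-3}$. So the number $Z_i$ of such sites satisfies $\sum_i\E_\Q Z_i/N<\infty$. Hence $Z_i/N\to0$ a.s.

\subsubsection*{Proof of {\rm(E4)}}
There are at most $CN$ dyadic cubes in $[0,2^i)^d$ of side at least $2^iN^{-1/d}$. In each of them, apply \eqref{eq:chernoff}, with $t=3\log N$, to the number of sites with $\alpha_z>c\,\delta\ell$. The total probability of failure is at most $CN^{-2}$, which is summable in $i$. Every ball of radius $r$ in $\T_n$ is covered by a bounded number of these cubes, of side at most $C\max\{r,2^iN^{-1/d}\}$. This gives (E4), since $\delta^{-\beta}\le\log N$ for large $i$.\qed

\end{document}
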